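\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\lk}[1]{\xrightarrow{#1}}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\at}[1]{\mathrm{#1}}
\newcommand{\Start}{\mathsf{Start}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\Before}{\mathsf{Before}}
\newcommand{\PTIME}{\textup{\textsc{PTime}}}
\newcommand{\NPTIME}{\textup{\textsc{NPTime}}}
\newcommand{\NEXPTIME}{\textup{\textsc{NExpTime}}}

\title{The Aristotle Boundary is Undecidable}
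\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
Some fragments of natural language can be axiomatized by finitely many
syllogism-like rules, and some cannot. We show that there is no effective
criterion for telling them apart. The existence of a complete system with
\emph{reductio ad absurdum} is $\Sigma^0_2$-complete already for the classical
syllogistic extended by one truth-functional compound of categorical
sentences. Within two-variable logic, no algorithm separates the fragments
having a complete system without \emph{reductio} from those having none even
when \emph{reductio} and auxiliary sentence-forms are allowed; indeed, every
property lying between these extremes is $\Sigma^0_2$-hard. We also show that
every problem in \NEXPTIME{} is polynomial-time equivalent to satisfiability
in some two-variable extension of the relational syllogistic.
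\end{abstract}

\tableofcontents

\section{Introduction}
In the \emph{Prior Analytics} (I.23), Aristotle argues that every deduction
can be carried out in his syllogistic figures, whether directly or by
reduction to the impossible. For his own sentence-forms, a precise version of
this claim is true~\cite{corcoran,smiley}. For slightly larger languages, it
becomes delicate. Consider the following valid argument, in which $r$ is a
transitive verb:
\begin{equation}
\begin{array}{l}
\textsf{Every $p_i$ $r$s some $p_{i+1}$} \qquad (1\le i<n)\\
\textsf{Every $p_1$ $r$s every $p_n$}\\ \hline
\textsf{Every $p_1$ $r$s some $p_n$}.
\end{array}
\label{eq:arg}
\end{equation}
Pratt-Hartmann and Moss~\cite{phm} showed that no finite set of sound
syllogistic rules in the relational syllogistic, $\cR$, yields~\eqref{eq:arg}
for all $n$, but that $\cR$ has a complete system if \emph{reductio} is
allowed. If nouns may be negated, not even \emph{reductio} suffices. On the
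other hand, \emph{reductio} can be avoided by passing from $\cR$ to a suitable
larger language~\cite{revisited}.

The line between the logics which have syllogistic systems and those which do
not is known as the \emph{Aristotle boundary}~\cite{moss}. It has been mapped
one language at a time~\cite{km,hamilton,unity,revisited,phm}. Kruckman and
Moss~\cite[Sec.~1.5]{km} pose the problem of developing a general theory which
explains why some languages have such systems and others do not. There are
grounds for hoping that this could be done effectively. The languages
of~\cite{phm} have finitely many sentence-forms; they lie inside the
two-variable fragment of first-order logic, which is decidable and has the
finite model property; and they occupy just three complexity classes, which
correspond closely to the kinds of proof available.

We show that no effective theory exists. Our first result involves no verbs
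(Section~\ref{sec:monadic}). With each context-free grammar $G$ we associate
an extension $\cS_G$ of the classical syllogistic by one sentence-form, a
truth-functional compound of categorical sentences with possibly negated
nouns. It has a complete system with \emph{reductio} just in case $G$
generates all but finitely many words. The existence of such a system is
therefore $\Sigma^0_2$-complete.

One might respond that $\cS_G$ merely lacks a sentence-form, and that the
boundary should be drawn so as to allow for such omissions. Our main result,
Theorem~\ref{theo:main}, shows that redrawing it does not help. From any
recursively enumerable set $W$ we compute an extension of the classical
syllogistic by three two-variable forms. If $W$ is finite, this fragment has a
complete system without \emph{reductio}. If $W$ is infinite, neither it nor
any extension by finitely many forms has a complete system, even with
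\emph{reductio}. No complexity-theoretic assumption is needed. The proof
occupies Sections~\ref{sec:forms} and~\ref{sec:gap}. In
Section~\ref{sec:degrees}, we adapt it to show that the two-variable
extensions of $\cR$ realize every polynomial-time Turing degree in \NEXPTIME.

\section{Preliminaries}
\subsection{Fragments}
An \emph{atom} is either a \emph{noun} ($o,p,q,\dots$) or a \emph{verb}
($r,u,v,\dots$); there are countably infinitely many of each sort. A
\emph{structure} interprets nouns as subsets of a non-empty domain, and verbs
as binary relations on it. A \emph{form} is a first-order sentence without
equality, constants or function symbols, together with a list of distinct
atoms, its \emph{arguments}, which includes all its predicates. An
\emph{instance} of a form is specified by replacing its arguments with atoms
of the same sorts, not necessarily distinct.

We keep the notation of~\cite{phm}. The classical syllogistic, $\cS$, has the
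forms $\forall(p,q)$ (\textsf{Every $p$ is a $q$}) and $\forall(p,\bar q)$
(\textsf{No $p$ is a $q$}), whose negations are written $\exists(p,\bar q)$
and $\exists(p,q)$. A \emph{fragment} $\cF$ is any finite set of forms
including these two, and an \emph{extension} of $\cF$ is a fragment including
$\cF$. An $\cF$-\emph{formula} is an instance of a form of $\cF$ or the
negation of one; we write $\bar\theta$ for the contradictory of $\theta$. A
fragment is \emph{two-variable} if its forms employ only the variables $x$
and $y$.

Adding $\forall(\bar p,q)$ (\textsf{Every non-$p$ is a $q$}) to $\cS$ gives
the fragment $\cS^\dagger$. Adding instead the four forms
\[
\forall x(p(x)\to\forall y(q(y)\to\pm r(x,y))),\qquad
\forall x(p(x)\to\exists y(q(y)\wedge\pm r(x,y)))
\]
gives $\cR$. Notice that every quantifier in an $\cR$-formula is restricted to
the extension of a noun. (In~\cite{phm}, some trivially equivalent formulas
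are identified. Finitely many one-premise rules have the same effect.)

\subsection{Syllogistic systems and locality}
A \emph{rule} in $\cF$ consists of finitely many $\cF$-formulas, its premises,
and one further $\cF$-formula, its conclusion. It is \emph{sound} if the
premises entail the conclusion. By a \emph{system} we always mean a finite set
$\X$ of sound rules. We write $\Theta\vdash_\X\theta$ if $\theta$ can be
obtained from members of $\Theta$ by substitution instances of these rules,
atoms being substituted for atoms of the same sort. An \emph{absurdity},
$\bot$, is a formula $\exists(p,\bar p)$. The relation $\Vdash_\X$ is defined
like $\vdash_\X$, with the additional clause of \emph{reductio}: if
$\Theta\cup\{\bar\theta\}\Vdash_\X\bot$, then $\Theta\Vdash_\X\theta$.
Following~\cite{phm}, we call $\X$
\begin{enumerate}
\item a \emph{complete direct system} if $\Theta\models\theta$ implies
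$\Theta\vdash_\X\theta$;
\item a \emph{refutation-complete direct system} if $\Theta\vdash_\X\bot$ for
every unsatisfiable $\Theta$;
\item a \emph{complete indirect system} if $\Theta\models\theta$ implies
$\Theta\Vdash_\X\theta$.
\end{enumerate}
Each property implies the next. By compactness, it suffices in each case to
consider finite $\Theta$.

\begin{proposition}[{Pratt-Hartmann and Moss~\cite[Secs.~3--4]{phm}}]
\label{prop:phm}
The fragments $\cS$ and $\cS^\dagger$ have complete direct systems. The
fragment $\cR$ has a refutation-complete direct system, and its satisfiability
problem is in \PTIME.
\end{proposition}

Let $V$ be a finite set of atoms, containing at least one of each sort used in
$\cF$. A \emph{diagram} over $V$ is a set $\Theta$ of $\cF$-formulas with atoms
in $V$ which contains exactly one of $\theta$, $\bar\theta$ for each such
formula $\theta$. Write $\Theta\rs U$ for the set of members of $\Theta$ whose
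atoms lie in $U$. Say that $\Theta$ is $k$-\emph{satisfiable} if $\Theta\rs U$
is satisfiable whenever $|U|\le k$, and that $\cF$ is \emph{local} if, for
some $k$, every $k$-satisfiable diagram is satisfiable. The first half of the
next proof is a version of an argument used in~\cite[Sec.~6]{phm}
and~\cite{unity}.

\begin{lemma}
\label{lma:local}
A fragment has a complete indirect system if and only if it is local. In that
case, its satisfiability problem is in \NPTIME.
\end{lemma}
\begin{proof}
Let $\X$ be a complete indirect system, let $k\ge1$ bound the number of atoms
in each of its rules, and let $\Theta$ be a $k$-satisfiable diagram over $V$.
Choose a substitution $g$ mapping all atoms into $V$ and fixing $V$ pointwise,
and put $\Theta^*=\{\theta\mid g(\theta)\in\Theta\}$. Then $\Theta^*$ includes
$\Theta$ and contains exactly one of $\theta$, $\bar\theta$ for every
$\theta$. By $k$-satisfiability and soundness, it contains no absurdity and is
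closed under instances of the rules. It follows by induction on derivations
that $\Phi\subseteq\Theta^*$ and $\Phi\Vdash_\X\theta$ imply
$\theta\in\Theta^*$. (If $\theta$ is obtained by \emph{reductio} and
$\theta\notin\Theta^*$, then $\Phi\cup\{\bar\theta\}\subseteq\Theta^*$, and
the inductive hypothesis puts an absurdity in $\Theta^*$.) Hence
$\Theta\not\Vdash_\X\bot$, so that $\Theta$ is satisfiable.

Conversely, let $k$ witness locality and bound the number of arguments of each
form. Let $\X$ consist, up to renaming, of all rules inferring $\bot$ from an
unsatisfiable set with at most $k$ atoms. Fixing $V$, we show that
$\Phi\Vdash_\X\bot$ for every unsatisfiable $\Phi$ with atoms in $V$, by
downward induction on $|\Phi|$. If $\Phi$ is a diagram or contains a
contradictory pair, one rule suffices. Otherwise, choose $\theta$ over $V$
with $\theta,\bar\theta\notin\Phi$. The inductive hypothesis and
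\emph{reductio} give $\Phi\Vdash_\X\theta$ and $\Phi\Vdash_\X\bar\theta$,
whence $\Phi\Vdash_\X\bot$. Completeness follows by one more \emph{reductio}.

To test a finite set for satisfiability, guess a diagram including it, and
check $k$-satisfiability against a fixed finite table.
\end{proof}

\begin{lemma}
\label{lma:upper}
For each of the three kinds of system, the set of two-variable fragments
having a system of that kind is $\Sigma^0_2$.
\end{lemma}
\begin{proof}
For finite $\Theta$, the relation $\Theta\models\theta$ is
decidable~\cite{gkv}. So are $\Theta\vdash_\X\theta$ and
$\Theta\Vdash_\X\theta$: a substitution confines any derivation to the atoms
of $\Theta\cup\{\theta\}$ together with one noun and one verb, leaving
finitely many sequents to consider. Each property thus says that there exists
$\X$ such that a decidable condition holds for all finite $\Theta$ and all
$\theta$.
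\end{proof}

We write $W_e$ for the $e$th recursively enumerable set. The set of $e$ for
which $W_e$ is finite is $\Sigma^0_2$-complete~\cite{rogers}.

\section{$\cS_G$: indirect systems without verbs}
\label{sec:monadic}
Let $G$ be a context-free grammar in Chomsky normal form, with terminal
alphabet $\Sigma$ and start symbol $I$. Call $G$ \emph{cofinite} if it
generates all but finitely many words of $\Sigma^+$. The words which do not
encode accepting computations of a given deterministic Turing machine form a
context-free language, for which a grammar can be
computed~\cite[Sec.~8.6]{hu}. Each accepted input has exactly one accepting
computation; so cofiniteness is $\Sigma^0_2$-hard. We may assume that some
non-terminal $J$ generates all of $\Sigma^+$, by adding one if necessary.

The idea of the construction is as follows. The $\cS$-formulas of a diagram
describe a labelled graph. A formula $\forall(\bar p,q)$, which is not
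available in $\cS$, attaches a hidden bit to each edge, and our new form
reports whether consecutive bits differ. Around a long cycle, such reports can
be inconsistent without any small part of them being so. However, the new form
also inspects its arguments for certain flaws, and, on finding one, discloses
hidden bits on request. Thus only flawless diagrams can violate locality; and
in these, every cycle will spell a word which $G$ does not generate.

\paragraph{The fragment}
Let $\Lambda$ consist of the terminals, the non-terminals and a new symbol
$\#$. List the non-empty subsets of $\Lambda$ as $\Lambda_3,\dots,\Lambda_d$.
For nouns $p,q$, write $p\le q$ for $\forall(p,q)$, and define $p<q$ and
$p\equiv q$ from $\le$ as usual. A \emph{tower} is a tuple of nouns
$\bx=(x_1,\dots,x_d)$ with $x_1<\dots<x_d$. We extend $\equiv$ to towers
componentwise. For towers $\bx,\by$ and $\lambda\in\Lambda$, write
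\[
\bx\lk{\lambda}\by \quad\text{if}\quad
x_1\le y_j \text{ and } x_1\not\le y_{j-1}
\text{ for some $j$ with } \lambda\in\Lambda_j.
\]
This never holds if $\bx=\by$. There is a \emph{link} $\bx\to\by$ if
$\bx\lk{\lambda}\by$ for some $\lambda\in\Sigma\cup\{\#\}$. A \emph{flaw} is
any of the following configurations of nouns or towers, not necessarily
distinct:
\begin{itemize}
\item[(F1)] $\forall(p,\bar q)$;
\item[(F2)] $p_0<p_1<\dots<p_d$;
\item[(F3)] $x_d\equiv y_d$, but $\bx\not\equiv\by$;
\item[(F4)] $\bx\to\by$ and $\bx'\to\by'$, where exactly one of
$\bx\equiv\bx'$, $\by\equiv\by'$ holds;
\item[(F5)] $\bx\to\by\to\bx$;
\item[(F6)] $\bx\lk{\#}\by$ and $\bx'\lk{\#}\by'$, but $\bx\not\equiv\bx'$;
\item[(F7)] $\bx\lk{a}\by$ but not $\bx\lk{A}\by$, where $A\to a$ is a
production;
\item[(F8)] $\bx\lk{B}\by\lk{C}\bz$ but not $\bx\lk{A}\bz$, where $A\to BC$ is
a production;
\item[(F9)] $\bx\lk{I}\by\lk{\#}\bx$.
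\end{itemize}
Each configuration, including the requirement that its tuples be towers, is
described by a truth-functional compound of $\cS$-formulas in at most $4d$
nouns. Let $\bo$ be a list of $4d$ nouns, and let $\at{Flaw}(\bo)$ be the
disjunction of these compounds, each applied to an initial segment of $\bo$.
The \emph{bit} of a link $\bx\to\by$ is the truth-value of
$\forall(\bar x_d,y_d)$. Let $\at{Odd}(\bo)$ say that $\bo$ begins with three
towers such that $\bx\to\by\to\bz$, and that these two links have different
bits. The fragment $\cS_G$ is $\cS$ together with the single form
\[
\psi(\bo,p,q)\;=\;
\bigl(\at{Flaw}(\bo)\wedge\forall(\bar p,q)\bigr)\vee
\bigl(\neg\at{Flaw}(\bo)\wedge\at{Odd}(\bo)\bigr).
\]
This is a truth-functional compound of $\cS^\dagger$-formulas, with $m=4d+2$
arguments.

\paragraph{Starting on the proof}
A diagram assigns truth-values to $\cS$-formulas, so we may speak of its
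towers, links and flaws. If it is $3$-satisfiable, then $\le$ is a preorder,
and all these notions respect $\equiv$.

\begin{lemma}
\label{lma:flawed}
There exists $k$ such that every $k$-satisfiable $\cS_G$-diagram with a flaw
is satisfiable.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:phm} and Lemma~\ref{lma:local}, some $k_0\ge m$
witnesses the locality of $\cS^\dagger$. Put $k=k_0+4d$. Let $\Theta$ be
$k$-satisfiable, and fix $\bo$ such that $\at{Flaw}(\bo)$ holds in $\Theta$.
Extend the $\cS$-formulas of $\Theta$ to an $\cS^\dagger$-diagram
$\Theta^\dagger$, by taking $\forall(\bar p,q)\in\Theta^\dagger$ just in case
$\psi(\bo,p,q)\in\Theta$.

For each set $U$ of at most $k_0$ nouns, choose a model $\fA_U$ of
$\Theta\rs(U\cup\bo)$. It satisfies $\at{Flaw}(\bo)$, and hence
$\Theta^\dagger\rs U$. Thus $\Theta^\dagger$ is $k_0$-satisfiable, and has a
model $\fA$. Given $\theta\in\Theta$, let $U$ be its set of nouns. Then $\fA$
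and $\fA_U$ agree on all $\cS^\dagger$-formulas over $U$, whence
$\fA\models\theta$.
\end{proof}

The next lemma allows us to choose the bits freely.

\begin{lemma}
\label{lma:bits}
Let $\le$ be a preorder on a finite, non-empty set $V$ of nouns, and $H$ a set
of unordered pairs of distinct maximal $\equiv$-classes. There is a structure
in which, for all $p,q\in V$: $\exists(p,q)$ is true; $\forall(p,q)$ is true
just in case $p\le q$; and, if $p$ and $q$ are maximal and inequivalent,
$\forall(\bar p,q)$ is true just in case their classes form a pair in $H$.
\end{lemma}
\begin{proof}
Let the domain consist of the upward-closed subsets of $V$ which include at
least one class from every pair in $H$. Let $p$ be true of those subsets which
contain it. The element $V$ witnesses $\exists(p,q)$. If $p\le q$, then
$\forall(p,q)$ holds by upward closure. Otherwise, $\{o\mid o\not\le q\}$ is a
counterexample; it is in the domain because it omits at most one maximal
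class. Finally, let $p$ and $q$ be maximal and inequivalent. If their classes
form a pair in $H$, every element satisfies $p$ or $q$. If not,
$\{o\mid o\not\le p,\ o\not\le q\}$ is an element satisfying neither.
\end{proof}

\begin{lemma}
\label{lma:flawless}
If $G$ is cofinite, there exists $k$ such that every $k$-satisfiable
$\cS_G$-diagram without flaws is satisfiable.
\end{lemma}
\begin{proof}
Suppose $G$ generates all words of length at least $N$, and put
$k=\max(2m,dN)$. Let $\Theta$ be $k$-satisfiable and flawless, and identify
equivalent towers. As (F4) and (F5) do not occur, the links form disjoint
directed paths and cycles, every cycle having length at least~3.

We first bound the length of a cycle. As (F7) and (F8) do not occur, an
induction on parse trees shows that $\bx\lk{A}\by$ whenever a sequence of
links from $\bx$ to $\by$ spells a word generated by $A$. If every link of the
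cycle carried a terminal, we would have $\bx\lk{J}\bx$, which is impossible.
So one link carries $\#$. By (F6), the others do not; they therefore spell a
word $w\in\Sigma^+$. By (F9), $G$ does not generate $w$. Hence the cycle has
at most $N$ towers.

Next, consider the instances of $\psi$. If the arguments of an instance do not
begin with towers $\bx\to\by\to\bz$, then $m$-satisfiability forces its
negation into $\Theta$. If they do, $2m$-satisfiability ensures that its
truth-value in $\Theta$ depends only on the classes of these towers, hence
only on that of $\by$. Thus $\Theta$ prescribes, at each tower with both an
incoming and an outgoing link, whether their bits differ. Along a path, such
prescriptions can always be met. On a cycle, choose a representative of each
tower, and let $U$ be the set of their nouns. Then $|U|\le dN$, and a model of
$\Theta\rs U$ supplies bits meeting the prescriptions.

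It remains to realize all these bits in one structure. By (F2) and (F3), the
top nouns of distinct towers are maximal and inequivalent. By (F5), distinct
links therefore determine distinct unordered pairs of maximal classes. Apply
Lemma~\ref{lma:bits}, with $H$ the set of pairs whose bit is to be true. As
(F1) does not occur, the resulting structure satisfies the $\cS$-formulas of
$\Theta$. By the choice of bits, it satisfies the rest.
\end{proof}

\begin{lemma}
\label{lma:cycle}
If $G$ is not cofinite, then $\cS_G$ is not local.
\end{lemma}
\begin{proof}
Let $a_1\cdots a_n$, with $n\ge2$, be a word not generated by $G$. For
$0\le i<h\le n$, let $\Lambda(i,h)$ consist of the non-terminals generating
$a_{i+1}\cdots a_h$, together with $a_h$ if $h=i+1$. Put
$\Lambda(n,0)=\{\#\}$, and let all other $\Lambda(i,h)$ be empty. Take
$d(n+1)$ distinct nouns, arranged in columns $\bx^i=(x^i_1,\dots,x^i_d)$ for
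$0\le i\le n$. Order each column by its subscripts. In addition, whenever
$\Lambda(i,h)=\Lambda_j$, place $x^i_1$ below $x^h_j,\dots,x^h_d$.

This defines a partial order, since each $x^i_1$ is minimal. Subscripts
increase along any chain, and a chain which changes columns skips the
subscript~2. So the towers are exactly the columns, and
$\bx^i\lk{\lambda}\bx^h$ just in case $\lambda\in\Lambda(i,h)$. The links form
a single cycle $\bx^0\to\dots\to\bx^n\to\bx^0$. Let $\Theta$ be the diagram
which describes this order, contains $\exists(p,q)$ for all $p,q$, and
contains an instance of $\psi$ just in case its arguments begin with
$\bx^n,\bx^0,\bx^1$. Flaws (F1)--(F6) are absent by inspection, (F7) and (F8)
by the definition of $\Lambda(i,h)$, and (F9) by the choice of the word.

According to $\Theta$, the bit changes exactly once as we go round the cycle.
Hence $\Theta$ is unsatisfiable. Now let $U$ omit a noun of $\bx^i$. Use
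Lemma~\ref{lma:bits} to make the bits of the $i$ links from $\bx^0$ to $\bx^i$
true, and the others false. This meets the prescription of $\Theta$ at every
tower except $\bx^i$; and the formulas making the prescription at $\bx^i$ all
mention the omitted noun. So $\Theta\rs U$ is satisfiable. Thus $\Theta$ is
$k$-satisfiable for all $k<d(n+1)$, and $n$ may be taken arbitrarily large.
\end{proof}

\begin{theorem}
\label{theo:monadic}
The following problem is $\Sigma^0_2$-complete: given a truth-functional
compound $\psi$ of $\cS^\dagger$-formulas, determine whether $\cS\cup\{\psi\}$
has a complete indirect system.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lma:local}, \ref{lma:flawed}, \ref{lma:flawless}
and~\ref{lma:cycle}, $\cS_G$ has such a system if and only if $G$ is cofinite.
The upper bound is Lemma~\ref{lma:upper}.
\end{proof}

\begin{corollary}
For these fragments, it is undecidable whether a given set of rules is a
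complete indirect system. Moreover, no computable function of $\psi$ bounds
the size of the smallest such system, where one exists.
\end{corollary}
\begin{proof}
A decision procedure would make the problem of Theorem~\ref{theo:monadic}
$\Sigma^0_1$. A computable bound would make it $\Pi^0_1$.
\end{proof}

\section{$\cS_L$ and $\cR_L$: three two-variable forms}
\label{sec:forms}
The defect of $\cS_G$ is easily repaired: adding the form $\forall(\bar p,q)$
makes it local, since all its forms are then compounds of available
$\cS^\dagger$-formulas. To obtain fragments which cannot be repaired, we turn
to verbs. Given a language $L$ recognized in nondeterministic time $2^{O(n)}$,
we construct forms whose instances describe a labelled graph on the verbs. The
description will be satisfiable, roughly, just when the graph is acyclic and
every path from a designated vertex spells a word of $L$.

\subsection{Colourings and attributes}
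A \emph{scheme} consists of non-empty finite sets $\Delta$ (\emph{digits}) and
$K$ (\emph{colours}); a deterministic finite automaton over the alphabet
$\{0,1\}\times\Delta\times\Delta$, with initial state $s_0$ and transition
function $\tau$; and a relation $H_s\subseteq K^2$ for each state $s$. For
$w\in\{0,1\}^n$ and $\alpha,\beta\in\Delta^n$, let $s(w,\alpha,\beta)$ be the
state reached on reading the three words in parallel. A \emph{colouring} for
$w$ is a function $f:\Delta^n\to K$ such that
\[
(f(\alpha),f(\beta))\in H_{s(w,\alpha,\beta)}
\qquad\text{for all }\alpha,\beta\in\Delta^n.
\]
The \emph{language} of the scheme is the set of non-empty words having a
colouring.

\begin{lemma}
\label{lma:scheme}
Given a nondeterministic one-tape Turing machine and a number $c$ such that
the machine runs in time $2^{cn}$ on inputs of length $n\ge1$, we can compute
a scheme whose language is the set of non-empty words it accepts.
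\end{lemma}
\begin{proof}
Put $g=2^c+3$. Present $w=w_1\cdots w_n$ on a tape with cells $0,\dots,g^n-1$,
placing end-markers in the outermost cells, $w_i$ in cell $g^{i-1}$, and
blanks elsewhere. Modify the machine so that it first closes up the gaps
between the letters, then runs as before, and idles after accepting. We can
compute $h$ such that it accepts, if at all, in fewer than $h^n-1$ steps. The
usual encoding of computations by tilings gives a finite set $K$ of tiles,
independent of $w$, such that $w$ is accepted just in case the
$g^n\times h^n$ rectangle has a tiling of the following kind: adjacent tiles
match; the tiles along the top, left and right sides come from prescribed
subsets of $K$; and the bottom row represents the initial tape.

Let $\Delta=\{0,\dots,g-1\}\times\{0,\dots,h-1\}$, and read
$\alpha\in\Delta^n$ as the coordinates of a cell of the rectangle, least
significant digits first. A finite automaton reading $w,\alpha,\beta$ can
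determine whether $\beta$ is the right or upper neighbour of $\alpha$, and on
which sides of the rectangle $\alpha$ lies. It can also determine the initial
tape symbol in the column of $\alpha$, since that column is $g^{i-1}$ just in
case its $i$th digit is 1 and the others are 0. Let $H_s$ impose the
constraints on tiles called for by the information recorded in $s$.
\end{proof}

Our forms will have only verbs as arguments, but each verb must carry several
sets along with it. We use a device familiar from modal logic, where
proposition letters are simulated by variable-free formulas~\cite{cr}.

\begin{lemma}
\label{lma:attr}
For every $m$, there are two-variable formulas
$\chi^u_1(x),\dots,\chi^u_m(x)$, whose only predicate is the verb $u$, with
the following property. Let $\fD$ be a structure, and let subsets
$P^u_1,\dots,P^u_m$ of its domain be given for every verb $u$. Then $\fD$ is a
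substructure of a structure in which each $\chi^u_j$ defines $P^u_j$, and in
which the new elements satisfy no noun and bear no verb to any old element.
\end{lemma}
\begin{proof}
Re-using variables, define
\begin{align*}
\eta_0(x)&=\forall y\,\neg u(x,y),\\
\eta_{j+1}(x)&=\exists y\,u(x,y)\wedge\forall y(u(x,y)\to\eta_j(y)),\\
\chi^u_j(x)&=\exists y(u(x,y)\wedge\eta_0(y))\wedge
             \exists y(u(x,y)\wedge\eta_j(y)).
\end{align*}
Add elements $c_0,\dots,c_m$ and $\infty$. For every verb $u$, let $c_{j+1}$
bear $u$ to $c_j$, and $\infty$ to itself. Let each old element bear $u$ to
$c_0$, to $\infty$, and to those $c_j$ for which it lies in $P^u_j$. By
induction, $\eta_j$ holds only of $c_j$. No new element has two successors, so
$\chi^u_j$ defines $P^u_j$.
\end{proof}

We call the sets defined by the $\chi^u_j$ the \emph{attributes} of $u$, and
give them mnemonic names in place of numbers.

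\subsection{The forms and their logic}
Fix a scheme with language $L$. A \emph{record} is an element of
$\Delta^2\times K^2$. Each verb $u$ is to have attributes $\at{Ord}^u$,
$\at{Init}^u$, $\at{Act}^u$, $\at{From}^u_0$, $\at{From}^u_1$ and
$\at{To}^u$, an attribute $\at{State}^u_s$ for each state $s$, and an
attribute for each record. An element lying in one of these last sets
\emph{has} the corresponding $u$-\emph{record}.

The form $\Before(u,v)$ says that $\at{Ord}^u$ is a proper subset of
$\at{Ord}^v$. The form $\Start(u)$ says that $\at{Init}^u$ is a non-empty
subset of $\at{Act}^u\cap\at{State}^u_{s_0}$, and that, for all
$x\in\at{Init}^u$ and $y\in\at{Act}^u$, we have $u(x,y)$ just in case
$y\in\at{Init}^u$.

For $b\in\{0,1\}$, let $M$ be the set of elements bearing $u$ to some member
of $\at{From}^u_b\cap\at{To}^v$. The sentence $\Step_b(u,v)$ is the
conjunction of the following statements.
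\begin{itemize}
\item[(S0)] $\Before(u,v)$ holds, and $\at{From}^u_b\cap\at{To}^v$ is
non-empty.
\item[(S1)] $M\subseteq\at{Act}^u\cap\at{Act}^v$, and every $x\in M$ has
exactly one $v$-record, which we denote by
$(\delta(x),\delta'(x),\kappa(x),\kappa'(x))$.
\item[(S2)] If $x\in M\cap\at{State}^u_s$ and
$s'=\tau(s,b,\delta(x),\delta'(x))$, then $x\in\at{State}^v_{s'}$ and
$(\kappa(x),\kappa'(x))\in H_{s'}$.
\item[(S3)] If $x\in M$ and $y\in\at{Act}^v$, then $v(x,y)$ holds just in case
$y\in M$, $u(x,y)$ and $\delta(x)=\delta'(y)$.
\item[(S4)] If $x,y\in M$ and $v(x,y)$, then $\kappa(x)=\kappa'(y)$.
\item[(S5)] For all $x\in\at{Act}^u$ and $\epsilon,\epsilon'\in\Delta$, there
exists $y\in M$ with $u(x,y)$, $u(y,x)$, $\delta(y)=\epsilon$ and
$\delta'(y)=\epsilon'$.
\end{itemize}
Since there are finitely many states and records, all of this can be written
with two variables. We have thus defined three kinds of sentence, the last in
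two versions. To present them as three forms, we use the fact that
$\Step_b(u,u)$ is unsatisfiable, and so is never needed: the form
$\mathsf{First}(u,v)$ is $\Step_0(u,v)$ if $\at{Ord}^u\neq\at{Ord}^v$, and
$\Start(u)$ otherwise. This economy is not used below; \emph{throughout, we
take $\Before$, $\Start$ and $\Step_b$ \textup{(}$b=0,1$\textup{)} as
primitive}, counting the two versions of $\Step$ together when we speak of
three forms. Let $\cS_L$ and $\cR_L$ be the results of adding these forms to
$\cS$ and $\cR$. (The notation suppresses the scheme.) Their instances and
negated instances are called \emph{new} formulas.

Informally, an element travels along a path in the graph, acquiring two digits
at each step, and hence two addresses in $\Delta^n$. The set $M$ consists of
the elements which take the step in question. The current verb relates $x$ to
$y$ when the first address of $x$ is the second address of $y$.

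Let $\Theta$ be a finite set of new formulas. Its \emph{edges} are its members
of the forms $\Before(u,v)$ and $\Step_b(u,v)$. Write $u\prec v$ if a
non-empty path of edges leads from $u$ to $v$. A \emph{walk} of length
$n\ge0$ is a sequence
\begin{equation}
\Start(u_0),\ \Step_{w_1}(u_0,u_1),\ \dots,\ \Step_{w_n}(u_{n-1},u_n)
\label{eq:walk}
\end{equation}
of members of $\Theta$; it \emph{spells} $w=w_1\cdots w_n$. Call $\Theta$
\emph{admissible} if:
\begin{itemize}
\item[(A1)] it contains no contradictory pair $\theta,\bar\theta$;
\item[(A2)] there is no $u$ with $u\prec u$;
\item[(A3)] if $u\prec v$, it does not contain the negation of $\Before(u,v)$;
\item[(A4)] every walk of positive length spells a word of $L$.
\end{itemize}

\begin{lemma}
\label{lma:sound}
If $n\ge1$ and the formulas~\eqref{eq:walk} have a common model, then
$w\in L$.
\end{lemma}
\begin{proof}
Work in such a model, and let $M_i,\delta_i,\delta'_i,\kappa_i,\kappa'_i$
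belong to the $i$th step. Put $Z_0=\at{Init}^{u_0}$ and
$Z_i=Z_{i-1}\cap M_i$; thus $Z_i\subseteq\at{Act}^{u_i}$. For $x\in Z_i$, let
$\ell_i(x)=\delta_1(x)\cdots\delta_i(x)$ and
$\ell'_i(x)=\delta'_1(x)\cdots\delta'_i(x)$. We claim that, for $0\le i\le n$:
\begin{itemize}
\item[(a)] if $x\in Z_i$ and $y\in\at{Act}^{u_i}$, then $u_i(x,y)$ holds just
in case $y\in Z_i$ and $\ell_i(x)=\ell'_i(y)$;
\item[(b)] every pair in $\Delta^i\times\Delta^i$ is $(\ell_i(x),\ell'_i(x))$
for some $x\in Z_i$;
\item[(c)] every $x\in Z_i$ lies in $\at{State}^{u_i}_s$, where
$s=s(w_1\cdots w_i,\ell_i(x),\ell'_i(x))$.
\end{itemize}
For $i=0$, this is what $\Start(u_0)$ says. Assume it for some $i<n$. Then (a)
for $i+1$ follows from (S3), since $M_{i+1}\subseteq\at{Act}^{u_i}$; and (c)
follows from (S2). For (b), let $\alpha,\beta\in\Delta^i$ and
$\epsilon,\epsilon'\in\Delta$. Choose $x\in Z_i$ with $\ell_i(x)=\beta$ and
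$\ell'_i(x)=\alpha$, and let $y\in M_{i+1}$ be given by (S5). By (a),
$u_i(x,y)$ yields $y\in Z_i$ and $\ell'_i(y)=\beta$; and then $u_i(y,x)$
yields $\ell_i(y)=\alpha$. So $y\in Z_{i+1}$ represents
$(\alpha\epsilon,\beta\epsilon')$. This proves the claim.

For $\alpha\in\Delta^n$, choose $x_\alpha\in Z_n$ with
$\ell_n(x_\alpha)=\ell'_n(x_\alpha)=\alpha$. By (a) and (S4),
$\kappa_n(x_\alpha)=\kappa'_n(x_\alpha)$; call this colour $f(\alpha)$. Given
$\alpha,\beta$, choose $x\in Z_n$ with $\ell_n(x)=\alpha$ and
$\ell'_n(x)=\beta$. Then $u_n(x,x_\alpha)$ and $u_n(x_\beta,x)$, so that
$\kappa_n(x)=f(\alpha)$ and $\kappa'_n(x)=f(\beta)$. By (c) for $n-1$ and
(S2), $(f(\alpha),f(\beta))\in H_{s(w,\alpha,\beta)}$. Hence $f$ is a
colouring for $w$.
\end{proof}

\begin{proposition}
\label{prop:sat}
Let $\Phi$ be a set of $\cR$-formulas and $\Theta$ a finite set of new
formulas. Then $\Phi\cup\Theta$ is satisfiable if and only if $\Phi$ is
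satisfiable and $\Theta$ is admissible.
\end{proposition}
\begin{proof}
Condition (A1) is obviously necessary; so are (A2) and (A3), since proper
inclusion is a strict order; and so is (A4), by Lemma~\ref{lma:sound}.

For the converse, take a model of $\Phi$, and enlarge it to a structure $\fD$
by adding elements of three kinds, none of which satisfies any noun. We
prescribe the attributes as we go. There are no attribute memberships or
additional related pairs other than those specified.
\begin{enumerate}
\item For each verb $u$ occurring in $\Theta$, add an element lying in
$\at{Ord}^v$ just when $u=v$ or $u\prec v$.
\item For each $\sigma=\Step_b(u,v)$ in $\Theta$, add an element $e_\sigma$
lying in $\at{From}^u_b$ and $\at{To}^v$.
\item For each walk $\pi$, of length $n\ge0$, and all
$\alpha,\beta\in\Delta^n$, add an element $(\pi,\alpha,\beta)$.
\end{enumerate}
Fix a colouring $f_w$ for every $w\in L$, and write $\pi[i]$, $\alpha[i]$,
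etc.\ for initial segments of length $i$. Let $x=(\pi,\alpha,\beta)$, with
$\pi$ as in~\eqref{eq:walk}. The verbs $u_0,\dots,u_n$ are distinct, by (A2).
Put $x$ in $\at{Init}^{u_0}$, and, for $0\le i\le n$:
\begin{itemize}
\item put $x$ in $\at{Act}^{u_i}$, and in $\at{State}^{u_i}_s$ for
$s=s(w[i],\alpha[i],\beta[i])$;
\item if $i>0$, give $x$ the $u_i$-record
$(\alpha_i,\beta_i,f_{w[i]}(\alpha[i]),f_{w[i]}(\beta[i]))$, which is defined
by (A4);
\item let $x$ bear $u_i$ to each $(\pi',\alpha',\beta')$ such that $\pi'$
begins with $\pi[i]$ and $\beta'[i]=\alpha[i]$;
\item if $i<n$, let $x$ bear $u_i$ to $e_\sigma$, where $\sigma$ is step $i+1$
of $\pi$.
\end{itemize}
Now apply Lemma~\ref{lma:attr}. The new forms concern only elements which lie
in an attribute or bear a verb to such an element. We may therefore evaluate
them in $\fD$, using the prescribed sets. The formulas of $\Phi$ remain true,
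because their quantifiers are restricted to the extensions of nouns.

For verbs occurring in $\Theta$, $\Before(u,v)$ is true just in case
$u\prec v$. If $\Start(u)\notin\Theta$, then $\at{Init}^u$ is empty; and if
$\Step_b(u,v)\notin\Theta$, then $\at{From}^u_b\cap\at{To}^v$ is empty. By
(A1) and (A3), all negated instances in $\Theta$ are thus true. If
$\Start(u)\in\Theta$, then $\at{Init}^u$ is the non-empty set of triples whose
walks begin at $u$, and $\Start(u)$ is true by construction.

Finally, let $\sigma=\Step_b(u,v)\in\Theta$. Then
$\at{From}^u_b\cap\at{To}^v=\{e_\sigma\}$, and $M$ is the set of triples whose
walks contain $\sigma$. Statements (S0)--(S2) hold by the choice of attributes
and colourings. For (S3), let $\sigma$ be step $i+1$ of the walk $\pi$ of $x$.
Since no walk repeats a verb, a walk begins with $\pi[i+1]$ just in case it
begins with $\pi[i]$ and contains $\sigma$. Comparing the definitions of $u$
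and $v$ at $x$ gives (S3). If $v(x,y)$ holds, then $\kappa(x)$ and
$\kappa'(y)$ are both $f_{w[i+1]}(\alpha[i+1])$, giving (S4). For (S5), let
$x=(\pi,\alpha,\beta)$ be any element of $\at{Act}^u$, with $u=u_i$, say. Then
$(\pi[i]\sigma,\ \beta[i]\epsilon,\ \alpha[i]\epsilon')$ is the required
element~$y$.
\end{proof}

\section{$\cS_L$ and $\cR_L$: no decidable boundary}
\label{sec:gap}
Two choices of $L$ place our fragments at opposite ends of the range of
possibilities. We begin with the favourable one.

\begin{lemma}
\label{lma:cofinite}
If $L$ contains all but finitely many words, then $\cS_L$ has a complete
direct system, and $\cR_L$ has a refutation-complete direct system.
\end{lemma}
\begin{proof}
Let $L$ contain all words of length at least $N\ge1$. Let $\X_0$ consist, up
to renaming, of all sound rules with at most $N+3$ premises in which every
formula is new. We claim that, if $\Theta\cup\{\theta\}$ is a finite set of
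new formulas and $\Theta\models\theta$, then $\Theta\vdash_{\X_0}\theta$.

Let $\Theta^+$ result from $\Theta$ by adding $\Before(u,v)$ whenever
$u\prec v$. These formulas are derivable, using rules with at most two
premises. By Proposition~\ref{prop:sat}, $\Theta^+\cup\{\bar\theta\}$ is not
admissible. A failure of (A1) involves two formulas, and a failure of (A4) at
most $N$. If (A2) or (A3) fails, take a shortest offending path. It uses
$\bar\theta$ at most once. It has no two consecutive edges from $\Theta^+$,
since these could be replaced by one. So it has at most three edges, and the
failure involves at most four formulas. In every case,
$\Theta^+\cup\{\bar\theta\}$ has an unsatisfiable subset of size at most
$N+3$. The members of this subset other than $\bar\theta$ entail $\theta$, and
so yield it by a rule of $\X_0$. This proves the claim. In particular, an
inadmissible set derives a contradictory pair.

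Add to $\X_0$ the system for $\cS$ (respectively, $\cR$) given by
Proposition~\ref{prop:phm}, and the finitely many rules inferring an arbitrary
formula from a contradictory pair. Refutation-completeness for $\cR_L$ is
immediate from Proposition~\ref{prop:sat}. For $\cS_L$, suppose
$\Phi\cup\Theta\models\theta$, where $\Phi$ consists of $\cS$-formulas and
$\Theta$ of finitely many new formulas. If either set is unsatisfiable, it
derives a contradictory pair, and hence $\theta$. Otherwise,
Proposition~\ref{prop:sat} shows that $\Theta\models\theta$ if $\theta$ is
new, and $\Phi\models\theta$ if it is not. Either way, $\theta$ is derivable.
\end{proof}

Fix $j\ge1$, and let the \emph{code} of a binary word $z$ be $1^{|z|^j}0z$. No
code is a proper prefix of another. For $Y\subseteq\{0,1\}^*$, let $L(Y)$
consist of all non-empty words except the codes of non-members of $Y$. If $Y$
is recognized in nondeterministic time $2^{O(n^j)}$, then $L(Y)$ is recognized
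in nondeterministic time $2^{O(n)}$, and so is the language of a scheme.

\begin{lemma}
\label{lma:hard}
For such $Y$, membership in $Y$ reduces in polynomial time to satisfiability
in $\cS_{L(Y)}$. Hence, if $Y$ is not in \NPTIME, no extension of $\cS_{L(Y)}$
has a complete indirect system.
\end{lemma}
\begin{proof}
Given $z$, take the formulas~\eqref{eq:walk}, with distinct verbs and with $w$
the code of $z$. Every non-empty proper prefix of $w$ is in $L(Y)$. So these
formulas are admissible just in case $z\in Y$. Now apply
Proposition~\ref{prop:sat} and Lemma~\ref{lma:local}.
\end{proof}

The parts of Lemma~\ref{lma:local} used here do not depend on the forms being
first-order. The conclusion thus remains true if the auxiliary forms express
arbitrary conditions on the domain and the extensions of their arguments.

To pass effectively between the two cases, we use delayed diagonalization, in
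the manner of Ladner~\cite{ladner}.

\begin{theorem}
\label{theo:main}
From any index $e$ we can compute a two-variable fragment $\cF_e$ such that:
\begin{enumerate}
\item if $W_e$ is finite, then $\cF_e$ has a complete direct system;
\item if $W_e$ is infinite, then no extension of $\cF_e$ has a complete
indirect system.
\end{enumerate}
We may also require $\cR\subseteq\cF_e$, if `complete' is replaced by
`refutation-complete' in the first statement.
\end{theorem}
\begin{proof}
By the nondeterministic time hierarchy theorem~\cite{sfm}, fix a set $Y$ which
is recognized in nondeterministic time $2^{O(n)}$ but is not in \NPTIME. Let
$T_0,T_1,\dots$ effectively list the nondeterministic machines with polynomial
clocks. Each of them disagrees with $Y$ on infinitely many words. Since $Y$ is
decidable, there is a deterministic procedure which, given $t$, finds and
writes out, for each $i\le t$, a word of length at least $t$ on which $T_i$
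disagrees with $Y$. Let $\rho(t)$ be its running time. The lengths of the
words found lie in the interval $[t,\rho(t)]$.

Call $t$ a \emph{stage} if a new element enters $W_e$ at step $t$ of its
enumeration. Define
\[
Y_e=Y\cup\{z\mid\text{there is no stage $t$ with }t\le|z|\le\rho(t)\}.
\]
The condition in braces can be tested in polynomial time: enumerate $W_e$ for
$|z|$ steps, and run the procedure for $|z|$ steps on each stage found. Taking
$j=1$, we can therefore compute from $e$ a machine for $L(Y_e)$ together with
a time bound $2^{cn}$, and hence a scheme, by Lemma~\ref{lma:scheme}. Let
$\cF_e$ be $\cS_{L(Y_e)}$ (respectively, $\cR_{L(Y_e)}$).

If $W_e$ is finite, there are finitely many stages. Then $L(Y_e)$ contains all
but finitely many words, and Lemma~\ref{lma:cofinite} applies. If $W_e$ is
infinite, then for every $i$ there is a stage $t\ge i$. On words with lengths
in $[t,\rho(t)]$, the set $Y_e$ coincides with $Y$, and so differs from the
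language of $T_i$. Hence $Y_e$ is not in \NPTIME, and Lemma~\ref{lma:hard}
applies.
\end{proof}

\begin{corollary}
\label{cor:rice}
Suppose a property of two-variable fragments holds of all those with a
complete direct system, and only of those having an extension with a complete
indirect system. Then it is $\Sigma^0_2$-hard. In particular, for each of the
three kinds of system, it is $\Sigma^0_2$-complete to determine whether a
two-variable fragment has one, and $\Sigma^0_2$-hard to determine whether some
extension has one.
\end{corollary}
\begin{proof}
Theorem~\ref{theo:main} and Lemma~\ref{lma:upper}.
\end{proof}

If auxiliary forms are not allowed, high complexity plays no essential role.

\begin{proposition}
\label{prop:ptime}
For each of the three kinds of system, the existence of such a system remains
$\Sigma^0_2$-hard for two-variable fragments whose satisfiability problems are
promised to be in \PTIME.
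\end{proposition}
\begin{proof}
Given $e$, let $L$ consist of all non-empty words except those of the form
$0^t1$ with $t$ a stage. Admissibility of $\Theta$ can be tested in polynomial
time: once (A1)--(A3) have been checked, it suffices to compute, for each
$t\le|\Theta|$, the verbs reached by walks spelling $0^t$. If $W_e$ is finite,
$\cS_L$ has a complete direct system.

Otherwise, for any stage $t$, take a walk spelling $0^t1$ on $t+2$ distinct
verbs. Extend it to a diagram by adding $\Before(u,v)$ whenever $u\prec v$,
the negations of all other instances of the new forms, and a satisfiable
$\cS$-diagram over one noun. This diagram is unsatisfiable, but, by
Proposition~\ref{prop:sat}, becomes satisfiable when any verb is omitted. So
$\cS_L$ is not local.
\end{proof}

\section{Extensions of $\cR$: every degree of complexity}
\label{sec:degrees}
Satisfiability in $\cR_{L(Y)}$ may be harder than $Y$, since the walks in a
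set of formulas can spell exponentially many words. We remove this possibility
by strengthening the forms.

Give each verb three more attributes, $\at{Bit}^u_0$, $\at{Bit}^u_1$ and
$\at{Now}^u$, and write $C^u=\at{Bit}^u_0\cup\at{Bit}^u_1$. To $\Start(u)$,
conjoin the statements that $C^u\cap\at{Now}^u$ is non-empty, and that every
element of $C^u$ bears $u$ to some element of $C^u$. To $\Step_b(u,v)$,
conjoin:
\begin{itemize}
\item[(S6)] $\at{Bit}^u_0=\at{Bit}^v_0$, $\at{Bit}^u_1=\at{Bit}^v_1$, and $u$
agrees with $v$ on pairs from $C^u$;
\item[(S7)] $\at{Now}^u\cap\at{Bit}^u_{1-b}$ is empty;
\item[(S8)] if $x,y\in C^u$, $x\in\at{Now}^u$ and $u(x,y)$, then
$y\in\at{Now}^v$.
\end{itemize}
Call the resulting two-variable fragment $\cR'_L$.

\begin{lemma}
\label{lma:clock}
Proposition~\ref{prop:sat} holds for $\cR'_L$, if the following is added to
the definition of admissibility:
\begin{itemize}
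\item[\textup{(A5)}] for each $\Start(u)\in\Theta$, the words spelled by walks
beginning at $u$ are all prefixes of a single infinite word $b_1b_2\cdots$.
\end{itemize}
\end{lemma}
\begin{proof}
In a model of $\Theta$, choose $x_0,x_1,\ldots\in C^u$ with
$x_0\in\at{Now}^u$ and $u(x_i,x_{i+1})$ for all $i$. Choose $b_{i+1}$ with
$x_i\in\at{Bit}^u_{b_{i+1}}$. Along any walk~\eqref{eq:walk} with $u_0=u$,
(S6) and (S8) give $x_i\in\at{Now}^{u_i}$ by induction; and (S6) and (S7) then
give $w_{i+1}=b_{i+1}$. So (A5) is necessary.

Conversely, for each $\Start(u)\in\Theta$, add fresh elements $x_0,x_1,\dots$
to the structure $\fD$ of Proposition~\ref{prop:sat}, before applying
Lemma~\ref{lma:attr}. For every verb $v$, let $x_i$ bear $v$ to $x_{i+1}$ and
lie in $\at{Bit}^v_{b_{i+1}}$. Put $x_i$ in $\at{Now}^v$ just in case some
walk of length $i$ leads from $u$ to $v$. The additional conjuncts of the
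unnegated formulas in $\Theta$ then hold, (S7) being guaranteed by (A5). The
truth-values of the original conjuncts are unaffected.
\end{proof}

\begin{theorem}
\label{theo:degrees}
Every problem in \NEXPTIME{} is equivalent, under polynomial-time Turing
reductions, to satisfiability in some two-variable extension of $\cR$.
\end{theorem}
\begin{proof}
Let $Y$ be recognized in nondeterministic time $2^{O(n^j)}$, and consider
$\cR'_{L(Y)}$. The reduction of Lemma~\ref{lma:hard} still works, since its
output satisfies (A5). In the other direction, satisfiability of the
$\cR$-formulas and conditions (A1)--(A3) can be checked in polynomial time.
Given (A2), walks have length less than $|\Theta|$. For each
$\Start(u)\in\Theta$ and each $i<|\Theta|$, compute the verbs reached from $u$
by walks of length $i$. Condition (A5) says that, in each case, all steps
leaving these verbs carry the same letter. If so, the walks spell at most
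$|\Theta|^2$ words, which we can list. Each is tested for membership in $L(Y)$
with at most one query to $Y$.
\end{proof}

The class \NEXPTIME{} cannot be enlarged, since it contains the satisfiability
problem of every two-variable fragment~\cite{gkv}. By Ladner's
theorem~\cite{ladner}, if $\PTIME\neq\NPTIME$, some two-variable extension of
$\cR$ has a satisfiability problem which is neither in \PTIME{} nor
\NPTIME-hard.

\section{Relation to other work}
\paragraph{Syllogistic systems}
The three kinds of system, and the use of complexity to exclude them, come
from Pratt-Hartmann and Moss~\cite{phm}. Pratt-Hartmann showed that the
Hamiltonian syllogistic requires indirect proof~\cite{hamilton}, and that the
syllogistic with unity has no complete indirect system~\cite{unity}. In our
terms, the latter proof exhibits a failure of locality. He also gave the first
example of a fragment repaired by auxiliary forms~\cite{revisited}; Kruckman
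and Moss~\cite{km} gave another. Their languages have nested terms, and their
rules allow substitution of terms. In the absence of term-forming operations,
such rules are those considered here. A general answer to their question would
therefore have to classify the fragments $\cF_e$. Our results say nothing
about the particular languages they leave open.

\paragraph{Undecidable axiomatizability}
Linial and Post~\cite{lp} showed that completeness of a given propositional
calculus is undecidable, and McKenzie~\cite{mckenzie} that it is undecidable
whether a finite algebra has a finite equational basis. Both results concern
calculi which build terms of unbounded size. In a syllogistic system, a
derivation can be confined to polynomially many formulas. Closer to our
setting are the undecidability of Datalog boundedness~\cite{gmsv}, of locality
of rule sets in the (different) sense of Givan and McAllester~\cite{gm}, and
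of homogenizability of universally axiomatized classes~\cite{rydval}. There,
the input is a set of rules or axioms, which may be designed to compute. Here,
we are given only the meanings of the sentences, and no background axioms. The
translation of grammars into Horn conditions in (F7) and (F8) is
standard~\cite{shmueli}, as is the use of exponential tilings in two-variable
logic~\cite{furer}. The additional requirement met in Section~\ref{sec:forms}
is that the logic of \emph{all} sets of instances of a fixed list of forms be
known exactly.

\paragraph{Constraint satisfaction}
Satisfiability in a fragment is a constraint satisfaction problem whose
variables range over sets and relations, and locality corresponds to the
property called finite boundedness in that field. Fragments without verbs are
essentially the set constraint languages of Bodirsky, Hils and
Krimkevich~\cite{bhk}; Bodirsky and Bodor~\cite{bb} prove a complexity
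dichotomy for the first-order expansions of the basic relations of RCC5.
Bodirsky and Grohe~\cite{bg} showed that arbitrary infinite templates realize
all polynomial-time Turing degrees. Theorem~\ref{theo:degrees} is an analogue
of their result for two-variable fragments.

\section{Conclusions}
We have determined the difficulty of recognizing the fragments which possess
syllogistic proof systems. Within two-variable logic, the problem is
$\Sigma^0_2$-complete for each of the three kinds of system distinguished
in~\cite{phm}. It stays $\Sigma^0_2$-hard if the fragment is known to be
tractable, and also if arbitrary auxiliary forms are admitted. For indirect
systems, it is $\Sigma^0_2$-complete before any verbs are introduced. In
particular, neither side of the Aristotle boundary can be recursively
enumerated. Figure~\ref{fig:summary} collects these results.

\begin{figure}[ht]
\centering
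\small
\begin{tabular}{|l|l|l|l|}
\hline
Fragments & System sought & Problem & Reference\\
\hline
$\cS$ and one compound & indirect & $\Sigma^0_2$-complete &
Thm.~\ref{theo:monadic}\\
two-variable & any of the three & $\Sigma^0_2$-complete &
Cor.~\ref{cor:rice}\\
two-variable, in \PTIME & any of the three & $\Sigma^0_2$-hard &
Prop.~\ref{prop:ptime}\\
two-variable & any, in an extension & $\Sigma^0_2$-hard &
Cor.~\ref{cor:rice}\\
\hline
\end{tabular}
\caption{The difficulty of determining whether a syllogistic system exists.}
\label{fig:summary}
\end{figure}

The forms used in the proofs are artificial, and effective classifications may
well exist for families of fragments delimited on linguistic grounds. We have
also not determined whether the existence of a \emph{direct} system is
decidable for fragments without verbs.

\end{document}
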